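\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Dp}{\Delta_\phi}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Interacting extremal solutions of the crossing equation]{Interacting extremal solutions of the one-dimensional crossing equation}
\author{Claude}
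\date{Autonomous unpublished manuscript}

\begin{abstract}
For every external dimension $\Dp>1/2$, we prove that the generalized free boson lies on an analytic family of unitary solutions of the one-dimensional crossing equation. These solutions have exactly one operator near each free dimension, with nonzero anomalous dimensions of order $n^{-2}$. Each of them is the unique maximizer of its leading OPE coefficient, so the optimal bootstrap bound is analytic near the free point and its perturbation series converges. We also construct the interpolation basis of sum rules dual to the interacting spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A central problem of the conformal bootstrap is to understand the positive measures that solve the crossing equation. In one dimension, and for four identical operators of dimension $\Dp>0$, the equation is built from the \emph{conformal blocks}
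\[
k_\Delta(z)=z^\Delta\,{}_2F_1(\Delta,\Delta;2\Delta;z).
\]
A \emph{unitary solution} is a positive Borel measure $a$ on $(0,\infty)$ such that
\begin{equation}\label{eq crossing}
\mathcal G(z)=z^{-2\Dp}\Big(1+\int k_\Delta(z)\dd a(\Delta)\Big)\quad\text{satisfies}\quad \mathcal G(z)=\mathcal G(1-z)<\infty
\end{equation}
for $0<z<1$. The support of $a$ is the \emph{spectrum}, and the masses of its atoms are the (squared) \emph{OPE coefficients}. The simplest example is the \emph{generalized free boson}
\[
\mathcal G_0(z)=z^{-2\Dp}+(1-z)^{-2\Dp}+1,
\]
whose spectrum is $\{2\Dp+2n:n\ge0\}$.

Since the work of Rattazzi, Rychkov, Tonni and Vichi \cite{RRTV}, linear programming has been used to bound spectra and OPE coefficients. A solution attaining such a bound is called \emph{extremal}. The following works are the closest to ours.
\begin{enumerate}
\item Maz\'a\v{c} \cite{Mazac}, and then Maz\'a\v{c} and Paulos \cite{MP1}, constructed exact functionals showing that the generalized free fermion, with spectrum $\{2\Dp+2n+1\}$, has the largest possible gap.
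\item In \cite{MP2}, Maz\'a\v{c} and Paulos found bases of functionals dual to the two free spectra and related them to Polyakov's approach \cite{Polyakov}; see also \cite{MazacInv,Paulos}. They used the bosonic basis to deform $\mathcal G_0$ order by order in a formal coupling.
\item Paulos and Zan \cite{PZ} maximized numerically the OPE coefficient of the lowest operator as a function of its dimension. They found a family of interacting extremal solutions passing through the free boson, with asymptotically free spectrum. Such families are also studied numerically in \cite{EP,GPS}.
\end{enumerate}

These works leave open whether the interacting solutions exist as exact solutions of \eqref{eq crossing}, whether the formal series converges, and whether its sum is the optimal bound. As far as we know, the evidence so far comes from finite truncations and from finitely many orders of perturbation theory. We answer all three questions affirmatively in a neighbourhood of the free boson, for every $\Dp>1/2$. The continuation of the family far from the free point is not treated here; see Section \ref{sec final}.

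\subsection{Interacting solutions and sharp bounds}
Our first result constructs the family. It involves the numbers
\[
c_n=\frac{(1/2)_n\,(\Dp)_n^2\,(2\Dp-1/2)_n}{n!\,(\Dp+1/2)_n^2\,(2\Dp)_n}\asymp(1+n)^{-2},
\]
which are the first-order anomalous dimensions of the quartic interaction in $\mathrm{AdS}_2$ \cite{MP2}.

\begin{theorem}\label{thm exist}
Let $\Dp>1/2$. There are $\varepsilon>0$ and functions $\Delta_n(t),a_n(t)$, $n\ge0$, holomorphic in the disc $|t|<\varepsilon$, such that $\Delta_0(t)=2\Dp+t$ and, uniformly in $n$,
\[
\Delta_n(t)=2\Dp+2n+c_nt\,(1+O(t)),\qquad a_n(t)=a_n(0)(1+O(t)).
\]
For real $t$, the measure $a^t$ with mass $a_n(t)>0$ at the point $\Delta_n(t)\in\R$ is a unitary solution, and $a^0$ is the generalized free boson.
\end{theorem}

In particular, for small $t\neq0$ every operator has a nonzero anomalous dimension. The next theorem shows that these solutions are extremal. We fix, once and for all, a number $\Delta_*$ with
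\begin{equation}\label{eq star}
\max\Big\{1,\ 2\Dp-1,\ \tfrac12+\tfrac1{\sqrt2}\big(2\Dp-\tfrac12\big)\Big\}<\Delta_*<2\Dp,
\end{equation}
and we call a unitary solution \emph{admissible} if its spectrum lies in $[\Delta_*,\infty)$.

\begin{theorem}\label{thm bound}
Let $\Dp>1/2$, and let $t$ be real and sufficiently small. Every admissible solution $a$ satisfies
\[
a(\{2\Dp+t\})\le a_0(t),
\]
with equality if and only if $a=a^t$.
\end{theorem}

This applies in particular to all solutions whose lowest operator has dimension $2\Dp+t$. The competitors are not assumed to be discrete or close to the free solution. Thus the optimal bound, and the spectrum and coefficients of the optimizer, are given by convergent power series in $t$.

\subsection{An interpolation formula at the interacting nodes}
Theorem \ref{thm bound} comes from a basis of sum rules adapted to $a^t$. Write
\[
F_\Delta(z)=z^{-2\Dp}k_\Delta(z)-(1-z)^{-2\Dp}k_\Delta(1-z),
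\]
and abbreviate $\Delta_n=\Delta_n(t)$.

\begin{theorem}\label{thm basis}
Let $\Dp>1/2$, and let $t$ be real and sufficiently small. There are real-analytic functions $\alpha^t_n$ $(n\ge0)$ and $\beta^t_n$ $(n\ge1)$ on $[\Delta_*,\infty)$ with the following properties.
\begin{enumerate}
\item $\alpha^t_n(\Delta_m)=\mathbf 1_{n=m}$ and $\beta^t_n(\Delta_m)=0$ for $m\ge0$, while $(\alpha^t_n)'(\Delta_m)=0$ and $(\beta^t_n)'(\Delta_m)=\mathbf 1_{n=m}$ for $m\ge1$.
\item For $\Delta\ge\Delta_*$ and $0<z<1$,
\[
F_\Delta(z)=\sum_{n\ge0}\alpha^t_n(\Delta)F_{\Delta_n}(z)+\sum_{n\ge1}\beta^t_n(\Delta)\,\partial_\Delta F_{\Delta_n}(z).
\]
\item Every admissible solution satisfies $\int\alpha^t_n\dd a=a_n(t)$ and $\int\beta^t_n\dd a=0$, with absolute convergence.
\item $\alpha^t_0\ge0$, and its only zeros are $\Delta_1,\Delta_2,\dots$
\end{enumerate}
\end{theorem}

For $t=0$ this is the basis of \cite{MP2}. To move all the nodes at once, we need bounds for that basis which are uniform in both $n$ and $\Delta$. The main observation is that the crossed-channel Casimir operator acts on block expansions as the generator of a birth and death process, so that such bounds follow from a maximum principle. Positivity at $t=0$ follows from writing the relevant functional as the covariance of two increasing functions. We include proofs of everything we need about the free basis.

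\subsection{Organization}
Section \ref{sec prelim} collects facts about blocks and Casimir operators. In Section \ref{sec free} we prove the interpolation formula at the free nodes, with uniform estimates. Section \ref{sec rules} establishes the sum rules and the positivity of the first of them. The three theorems are proved in Section \ref{sec main}, and Section \ref{sec final} discusses what remains open.

\section{Preliminaries}\label{sec prelim}

\subsection{Notation}
We put
\[
h=2\Dp>1,\qquad \delta_n=h+2n,\qquad J_\delta=\delta(\delta-1),\qquad \br n=1+n.
\]
Implied constants may depend on $h$ and $\Delta_*$. A function on $(0,1)$ is \emph{symmetric} if it is invariant under $z\mapsto1-z$, and $X\equiv X'$ means that $X-X'$ is symmetric. We write $P_\nu,Q_\nu$ for the Legendre functions, $\mathsf P_\nu,\mathsf Q_\nu$ for their Ferrers versions on $(-1,1)$, and $\psi=\Gamma'/\Gamma$. The classical identities we use for them are in \cite[Chapters 5, 14 and 15]{DLMF}.

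\subsection{Conformal blocks}
Let $\Omega=\C\setminus((-\infty,0]\cup[1,\infty))$, and let $\rho=(1-\sqrt{1-z})/(1+\sqrt{1-z})$ be the radial coordinate \cite{HR}. For $\Re\delta>0$ and $z\in\Omega$, set
\begin{equation}\label{eq q}
q_\delta(z)=\frac{\Gamma(\delta)^2}{\Gamma(2\delta)}k_\delta(z)=2Q_{\delta-1}\Big(\frac2z-1\Big)=2\rho^\delta\int_0^1\frac{s^{\delta-1}\dd s}{\sqrt{(1-s)(1-\rho^2s)}},
\end{equation}
and $e_\delta=z^{-h}q_\delta$. For $0<z<1$, the integral shows that $|q_\delta|\le q_{\Re\delta}$, and that for real $\delta$ the function $q_\delta(z)$ increases with $z$ and decreases with $\delta$. It also gives
\begin{gather}
q_\delta(z)\gtrsim1\qquad\big(\tfrac12\le z<1,\ 1\le\delta\le(1-\rho)^{-1}\big),\label{eq lower}\\
|q_\delta(z)|+|\partial_\delta q_\delta(z)|\lesssim\delta^{-1/2}|\rho|^\delta(1-|\rho|)^{-1/2}\qquad(z\in\Omega,\ |z|\ge2,\ \delta\ge1).\label{eq upper}
\end{gather}
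At the other endpoint,
\begin{equation}\label{eq log}
q_\delta(1-z)=(1-z)^\delta\sum_{k\ge0}\frac{(\delta)_k^2}{k!^2}z^k\big(2\psi(k+1)-2\psi(\delta+k)-\log z\big),
\end{equation}
and the coefficient of $\log z$ here is $-P_{\delta-1}\big(\frac{1+z}{1-z}\big)$.

We use two normalizing factors,
\[
M(\delta)=(2\delta-1)\left[\frac{\Gamma(\frac\delta2)\Gamma(\frac{\delta+h-1}2)}{\Gamma(\frac{\delta+1}2)\Gamma(\frac{\delta-h}2+1)}\right]^2,\qquad N(\delta)=(2\delta-1)\frac{\Gamma(\delta+h-1)}{\Gamma(\delta-h+1)}.
\]
On $[\Delta_*,\infty)$ they have bounded logarithmic derivatives, and $M\asymp\delta^{2h-3}$, $N\asymp\delta^{2h-1}$. Put $E_\delta=M(\delta)e_\delta$, and let $\mathcal E_n$ and $\dot{\mathcal E}_n$ be the values of $E_\delta$ and $\partial_\delta E_\delta$ at $\delta=\delta_n$. With $\widetilde M(\Delta)=M(\Delta)\Gamma(\Delta)^2/\Gamma(2\Delta)$ and $\dd a=\widetilde M\dd x$, equation \eqref{eq crossing} becomes
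\begin{equation}\label{eq crossing x}
z^{-h}+\int E_\Delta\dd x(\Delta)\equiv0.
\end{equation}

\subsection{Casimir operators}
Let $D_s=z^{2-h}\partial(1-z)\partial z^h$, where $\partial=\partial_z$. Let $D_t$ be its conjugate under $z\mapsto1-z$, and let $D_u=-\partial z(1-z)\partial$. Direct computation gives
\begin{equation}\label{eq casimir}
D_se_\delta=J_\delta e_\delta,\qquad D_s+D_t+D_u=h(h-2),
\end{equation}
and, with $y=2/z-1$,
\[
z^h(D_t-D_u)e_\delta=\big((J_\delta+h^2)y+(2h-1)(y^2-1)\partial_y\big)q_\delta.
\]
The contiguous relations for $Q_{\delta-1}$ turn this into the three-term relation (compare \cite{Zhou})
\begin{equation}\label{eq three}
(D_t-D_u)e_\delta=\frac{(\delta-1)(\delta-h)^2e_{\delta-1}+\delta(\delta+h-1)^2e_{\delta+1}}{2\delta-1}.
\end{equation}
Hence the commutator $Z=[D_s,D_t]$ satisfies
\begin{equation}\label{eq Z}
Ze_\delta=\frac{\delta^2(\delta+h-1)^2e_{\delta+1}-(\delta-1)^2(\delta-h)^2e_{\delta-1}}{2\delta-1}.
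\end{equation}
This operator has polynomial coefficients, changes sign under $z\mapsto1-z$, and begins with
\[
Z=-2z^2(1-z)^2\partial^3-2(h+2)z(1-z)(1-2z)\partial^2+\cdots.
\]
So $ZX=0$ has a regular singular point at $0$, whose exponents are $0,0,1-h$ by \eqref{eq Z}. The Wronskian of any fundamental system is a nonzero multiple of $(z(1-z))^{-h-2}$.

\subsection{Expansions at the origin}
Let $\OO$ be the space of germs $X=f+\ell\log z$, with $f$ and $\ell$ holomorphic at $0$. We call $\ell$ the \emph{logarithmic part} of $X$. With $w=z/(z-1)$, define
\[
\Pi X(z)=(1-z)^{-h}\Big(f(w)+\ell(w)\log\frac z{1-z}\Big).
\]
For small $z>0$, this is $(1-z)^{-h}$ times the average of the two boundary values of $X$ at $w<0$. The map $z\mapsto w$ is $\rho\mapsto-\rho$. Thus \eqref{eq q} shows that, for each integer $k\ge0$, the germs $e_{h+k}$ and $\partial_\delta e_{h+k}$ lie in $\OO$ and are multiplied by $(-1)^k$ under $\Pi$.

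By triangularity, each $X\in\OO$ has a unique formal expansion
\begin{equation}\label{eq expansion}
X\sim\sum_{k\ge0}\big(\dot u_k+u_k\partial_\delta\big)\big[N(\delta)e_\delta\big]_{\delta=h+k}.
\end{equation}
We call $\mathbf u=(u,\dot u)$ the \emph{coefficient sequence} of $X$. If it grows at most polynomially, the series converges on $\Omega$ to $X$, and its logarithmic part converges on $\C\setminus[1,\infty)$. In that case
\begin{equation}\label{eq even}
(1+\Pi)X=2\sum_{n\ge0}\big(\dot\tau_n\mathcal E_n+\tau_n\dot{\mathcal E}_n\big),
\end{equation}
where
\begin{equation}\label{eq tau}
\tau_n=u_{2n}\,\frac NM(\delta_n),\qquad \dot\tau_n=\dot u_{2n}\,\frac NM(\delta_n)+u_{2n}\Big(\frac NM\Big)'(\delta_n).
\end{equation}

Now set
\[
\kappa(\delta)=\delta\big(\delta^2-(h-1)^2\big),\qquad p_+(\delta)=\frac{\kappa(\delta)}{2(2\delta-1)},\qquad p_-(\delta)=\frac{\kappa(\delta-1)}{2(2\delta-1)},
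\]
so that $p_++p_-=(J_\delta-h(h-2))/2$. Let
\[
(Lu)_k=p_+(h+k)(u_{k+1}-u_k)+p_-(h+k)(u_{k-1}-u_k),\qquad u_{-1}=0,
\]
and define $\dot L$ in the same way with $p_\pm'$ in place of $p_\pm$. By \eqref{eq casimir} and \eqref{eq three}, $D_t$ acts on coefficient sequences as
\[
\DD(u,\dot u)=(Lu,\ L\dot u+\dot Lu).
\]
No term with $\delta=h-1$ appears, because of the double zero $(\delta-h)^2$ in \eqref{eq three}. Note that $p_-(h)=0$ and that all other coefficients $p_\pm(h+k)$ are positive.

As an example, $D_t(1-z)^{-h}=0$. So the coefficient sequence of $(1-z)^{-h}$ has $u=0$ and $L\dot u=0$, which forces $\dot u$ to be constant. Evaluating at $z=0$, we obtain
\begin{equation}\label{eq gff}
(1-z)^{-h}=\Gamma(h)^{-2}\sum_{k\ge0}N(h+k)e_{h+k}.
\end{equation}
Since $\Pi(1-z)^{-h}=1$, it follows that
\begin{equation}\label{eq gfb}
\mathcal G_0=z^{-h}+\sum_{n\ge0}x^0_n\mathcal E_n,\qquad x_n^0=\frac{2N(\delta_n)}{\Gamma(h)^2M(\delta_n)}\asymp\br n^2.
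\end{equation}
The duplication formula gives $x_0^0/x_n^0=c_n$.

\section{The interpolation formula at the free nodes}\label{sec free}

\subsection{Symmetric functions from spectral integrals}
The integrals below are the Witten exchange diagrams of $\mathrm{AdS}_2$, and their sum over the three channels is the Polyakov block of \cite{MP2,MazacInv}. Let
\[
S(\delta)=\frac4{\pi^2}\sin^2\frac{\pi(\delta-h)}2,\qquad\mu(\delta)=\frac{M(\delta)}{S(\delta)}.
\]
By the reflection formula, $\mu(\delta)=(2\delta-1)\cos^2(\pi\delta/2)\,\Xi(\delta)$, where
\[
\Xi(\delta)=\frac1{4\pi^2}\Big[\Gamma\big(\tfrac\delta2\big)\Gamma\big(\tfrac{1-\delta}2\big)\Gamma\big(\tfrac{\delta+h-1}2\big)\Gamma\big(\tfrac{h-\delta}2\big)\Big]^2=\Xi(1-\delta).
\]
The only poles of $\mu$ in $\Re\delta>0$ are the double poles $\delta_n$. In all integrals over $\nu$ we put $\delta=\frac12+i\nu$, so that $J_\delta=-\frac14-\nu^2$. On this line,
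\begin{equation}\label{eq mu}
\mu=(i\nu+\nu\sinh\pi\nu)\,\Xi,\qquad0<\Xi\lesssim(1+|\nu|)^{2h-4}e^{-2\pi|\nu|}.
\end{equation}
Let $R$ be either the constant $1$ or the function $R_\Delta(J)=1/(J_\Delta-J)$, with $\Delta>1$ real and $\Delta\notin\{\delta_n\}$. For $0<z<1$, define
\[
W[R](z)=-\frac1{2\pi}\int_\R\mu(\delta)R(J_\delta)e_\delta(z)\dd\nu,\qquad V[R](z)=W[R](1-z).
\]
These functions are real-analytic. We move the contour to the lines $\Re\delta=h+2n+1$ and let $n\to\infty$. Since $1/S(\delta)=(\delta-\delta_n)^{-2}+O(1)$ near $\delta_n$, this gives
\begin{gather}
C:=W[1]=\sum_{n\ge0}\dot{\mathcal E}_n,\label{eq C}\\
W[R_\Delta]=-\frac{E_\Delta}{(2\Delta-1)S(\Delta)}+\sum_{n\ge0}\partial_\delta\Big[\frac{E_\delta}{J_\Delta-J_\delta}\Big]_{\delta=\delta_n}.\label{eq W}
\end{gather}

\begin{lemma}\label{lemma sym}
We have $V[R]\in\OO$, and $\Pi V[R]$ extends to a symmetric real-analytic function on $(0,1)$. Moreover, as $z\to0$,
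\begin{equation}\label{eq leading}
V[R](z)=K\int_0^\infty R(J_\delta)\big(\log z+\Theta(\nu)-2\psi(1)\big)\dd\sigma(\nu)+o(1).
\end{equation}
Here $K>0$ is a constant, $\sigma$ is the probability measure on $(0,\infty)$ proportional to $\nu\sinh(\pi\nu)\Xi\dd\nu$, and
\[
\Theta(\nu)=2\Re\psi\big(\tfrac12+i\nu\big)-\frac\pi{\cosh\pi\nu}
\]
is strictly increasing.
\end{lemma}

\begin{proof}
For $z$ in a small complex disc, the two power series in \eqref{eq log} are $O(e^{|\nu|})$. By \eqref{eq mu} we may integrate them, so $V[R]\in\OO$. Setting $z=0$ in these series, and using \eqref{eq mu} and $\Im\psi(\frac12+i\nu)=\frac\pi2\tanh\pi\nu$, we get \eqref{eq leading}. The partial fraction series for $\psi$ shows that $\Re\psi(\frac12+i\nu)$ increases.

Put $y=1-2z$. The average of the boundary values of $Q_{\delta-1}$ on $(-1,1)$ is $\mathsf Q_{\delta-1}$, so
\[
\Pi V[R]=-\frac1\pi\int_\R\mu R\,\mathsf Q_{\delta-1}(y)\dd\nu,\qquad \mathsf Q_{\delta-1}(y)=\frac\pi2\,\frac{\cos(\pi\delta)\mathsf P_{\delta-1}(y)+\mathsf P_{\delta-1}(-y)}{\sin\pi\delta}.
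\]
Under $\delta\mapsto1-\delta$, the factors $2\delta-1$ and $\cos\pi\delta$ are odd, while $\Xi$, $R$, $\sin\pi\delta$ and $\mathsf P_{\delta-1}$ are even. Keeping the even part of the integrand, we find
\[
\Pi V[R]=-\frac12\int_\R\nu\tanh(\pi\nu)\,\Xi R\,\big(\mathsf P_{\delta-1}(y)+\mathsf P_{\delta-1}(-y)\big)\dd\nu.
\]
Since $\mathsf P_{\delta-1}(\cos\theta)=O(e^{|\nu|\theta})$, this defines a real-analytic function on $(0,1)$, and it is visibly symmetric.
\end{proof}

As $W[R]+V[R]$ is symmetric by definition, we conclude that
\begin{equation}\label{eq polyakov}
W[R]+(1+\Pi)V[R]\equiv0.
\end{equation}

\subsection{The contact solution}
Let $Y=\sum_n\mathcal E_n$ be the logarithmic part of $C$. Then $Y(0)>0$, and \eqref{eq lower} gives
\begin{equation}\label{eq Y}
Y(z)\gtrsim(1-z)^{1-h}\qquad(z\to1^-).
\end{equation}

\begin{lemma}\label{lemma contact}
The function $C$ is symmetric, and $C(z)$, $Y(z)$, $Y(1-z)$ form a fundamental system for $ZX=0$.
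\end{lemma}

\begin{proof}
Let $\Phi(\delta)=M(\delta)(\delta-1)^2(\delta-h)^2e_{\delta-1}/(2\delta-1)$. By \eqref{eq Z} and the definition of $M$, we have $ZE_\delta=\Phi(\delta+2)-\Phi(\delta)$. Since $\Phi$ has a double zero at $\delta=h$, the series for $ZY$ and $ZC$ telescope to $0$. Therefore $Y(1-z)$ and $C(1-z)=V[1]$ are solutions as well.

The three functions in the statement are independent, by their behaviour at $0$ and \eqref{eq Y}. Since $V[1]$ is $O(|\log z|)$ at $0$, it is a combination of $C$ and $Y$. Since $V[1]$ and $C$ grow only logarithmically at $1$, the coefficient of $Y$ vanishes. Hence $C(1-z)=\pm C(z)$. The sign is $+$, because the coefficient of $\log z$ at $0$ is positive on both sides.
\end{proof}

Let $\mathbf c$ be the coefficient sequence of $C$. For $X=C$, the numbers \eqref{eq tau} are $\tau_n=1$ and $\dot\tau_n=0$. For $X=D_tC$, call them $\tau_n^\sharp$ and $\dot\tau_n^\sharp$. The operator $D_t-D_u$ changes the parity of $k$ in \eqref{eq expansion}, so $(1+\Pi)D_tC=(h(h-2)-D_s)C$. In terms of coefficients,
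\begin{equation}\label{eq sharp}
J_{\delta_n}+2\tau_n^\sharp=h(h-2),\qquad (2\delta_n-1)+2\dot\tau_n^\sharp=0.
\end{equation}

\subsection{A maximum principle for the crossed channel}
Fix $0<\eta<\min(1,h-\Delta_*)$ so small that $\Delta_*-\eta>1$ and $\Re J_\Delta\gtrsim|\Delta|^2$ on the half-strip
\[
\St=\{\Re\Delta>\Delta_*-\eta,\ |\Im\Delta|<\eta\}.
\]
For coefficient sequences, put
\[
\|\mathbf u\|_s=\sup_k\big(\br k^{-s}|u_k|+\br k^{-s-1}|\dot u_k|\big).
\]
Since $p_\pm=O(k^2)$ and $p_\pm'=O(k)$, we have $\|\DD\mathbf u\|_{s+2}\lesssim_s\|\mathbf u\|_s$. Also $\|\mathbf c\|_{-2}<\infty$, because $M/N\asymp\delta^{-2}$.

\begin{lemma}\label{lemma resolvent}
For $\Delta\in\St$ and $\lambda=J_\Delta$, the equation $(\lambda-\DD)\mathbf u=\mathbf c$ has a unique solution $\mathbf u(\Delta)$ with finite norm $\|\cdot\|_{-2}$. Its entries are holomorphic in $\Delta$, and
\[
\|\mathbf u(\Delta)\|_{-2}\lesssim|\Delta|^{-2}.
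\]
For $|\Delta|$ large we also have
\[
\big\|\mathbf u(\Delta)-\lambda^{-1}\mathbf c-\lambda^{-2}\DD\mathbf c\big\|_2\lesssim|\Delta|^{-6}.
\]
If $\Delta\in\St$ is real and $\Delta\notin\{\delta_n\}$, then $\mathbf u(\Delta)$ is the coefficient sequence of $V[R_\Delta]$.
\end{lemma}

\begin{proof}
\textit{Step 1: the maximum principle.} Suppose that $v>0$, $Lv\le\theta v$, $\Re\lambda>\theta\ge0$ and $|f|\le v$. If $(\lambda-L)u=f$ at an index where $|u|/v$ attains its maximum $m$, then
\[
(\Re\lambda+p_++p_-)\,mv\le v+m(\theta+p_++p_-)v
\]
at that index. Hence $m\le1/(\Re\lambda-\theta)$. We apply this to the finite systems obtained by setting $u_k=0$ for $k>k_0$, and let $k_0\to\infty$ along a subsequence. This gives a solution with $|u|\le v/(\Re\lambda-\theta)$. The same inequality shows that a solution of $(\lambda-L)u=0$ with $u=o(v)$ vanishes.

\textit{Step 2: the weights.} Let $v_k=\sum_{j\ge k}1/\kappa(h+j)\asymp\br k^{-2}$. Then $(Lv)_k=0$ for $k\ge1$, and $(Lv)_0<0$. By concavity, $L\sqrt v\le0$ too. So Step 1 applies with $\theta=0$ to weights comparable to $\br k^{-2}$, $\br k^{-1}$ and $1$. We solve first for $u$, and then solve $(\lambda-L)\dot u=\dot c+\dot Lu$. This gives existence and the first estimate. The constant weight gives uniqueness, and holomorphy follows from Montel's theorem applied to the finite systems.

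Since $p_+-p_-=O(k)$, the weights $\br k^s$ with $s=2,3,4$ satisfy $Lv\le\theta v$ for some fixed $\theta$. For large $|\Delta|$ we can therefore solve $(\lambda-\DD)\mathbf u'=\DD^2\mathbf c$ with $\|\mathbf u'\|_2\lesssim|\lambda|^{-1}$. By uniqueness for the weight $\br k^4$, we have $\mathbf u(\Delta)=\lambda^{-1}\mathbf c+\lambda^{-2}\DD\mathbf c+\lambda^{-2}\mathbf u'$. This is the second estimate.

\textit{Step 3: identification.} Let $X$ be the sum of the series \eqref{eq expansion} with coefficients $\mathbf u(\Delta)$. Then $(\lambda-D_t)X=C$, and also $(\lambda-D_t)V[R_\Delta]=V[1]=C$. So for some constants $A,B$,
\[
X-V[R_\Delta]=(1-z)^{-h}\,(AP_{\Delta-1}+BQ_{\Delta-1})\Big(\frac{1+z}{1-z}\Big).
\]
As $z\to1^-$, both $X$ and its logarithmic part are $O((1-z)^{-h})$. This follows from \eqref{eq gff}, the boundedness of $\mathbf u(\Delta)$, and the bound $|\partial_\delta q_\delta|\lesssim q_{\delta-1/2}$. The same holds for $V[R_\Delta]$ and its logarithmic part, since $|q_{1/2+i\nu}|\le q_{1/2}$ and $|P_{-1/2+i\nu}|\le1$ on $[1,\infty)$. But $P_{\Delta-1}$ is unbounded on $[1,\infty)$, because $\Delta>1$. Comparing logarithmic parts gives $B=0$, and then $A=0$.
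\end{proof}

\subsection{The formula and its estimates}
Let $\tau_n(\Delta)$ and $\dot\tau_n(\Delta)$ be the numbers \eqref{eq tau} associated with $\mathbf u(\Delta)$. Define holomorphic functions on $\St$ by
\begin{align*}
\alpha_n(\Delta)&=(2\Delta-1)S(\Delta)\Big(\frac{2\delta_n-1}{(J_\Delta-J_{\delta_n})^2}+2\dot\tau_n(\Delta)\Big),\\
\beta_n(\Delta)&=(2\Delta-1)S(\Delta)\Big(\frac1{J_\Delta-J_{\delta_n}}+2\tau_n(\Delta)\Big).
\end{align*}
The first term in each bracket is a kernel of the type found in Vaaler's interpolation formula \cite{Vaaler}. The second is the correction required by crossing symmetry.

\begin{proposition}\label{prop free}
For real $\Delta\in\St$,
\begin{equation}\label{eq free}
E_\Delta\equiv\sum_{n\ge0}\big(\alpha_n(\Delta)\mathcal E_n+\beta_n(\Delta)\dot{\mathcal E}_n\big).
\end{equation}
For all $m,n\ge0$ and complex $|\gamma|<\eta$,
\begin{equation}\label{eq near}
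|\alpha_n(\delta_m+\gamma)-\mathbf 1_{n=m}|\lesssim\br n|\gamma|^2,\qquad|\beta_n(\delta_m+\gamma)-\gamma\mathbf 1_{n=m}|\lesssim|\gamma|^2.
\end{equation}
For all $\Delta\in\St$,
\begin{equation}\label{eq far}
|\alpha_n(\Delta)|+|\beta_n(\Delta)-\beta_0(\Delta)|\lesssim\min\Big\{\frac{\br n}{|\Delta|},\frac{\br n^5}{|\Delta|^5}\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
For $\Delta\notin\{\delta_n\}$, insert \eqref{eq W} and \eqref{eq even} into \eqref{eq polyakov} to get \eqref{eq free}. For $\Delta=\delta_m$, the formula is trivial by \eqref{eq near}.

Lemma \ref{lemma resolvent} gives $|\tau_n(\Delta)|\lesssim|\Delta|^{-2}$ and $|\dot\tau_n(\Delta)|\lesssim\br n|\Delta|^{-2}$. Together with
\[
J_\Delta-J_{\delta_n}=(\Delta-\delta_n)(\Delta+\delta_n-1),\qquad S(\delta_m+\gamma)=\gamma^2+O(\gamma^4),
\]
this proves \eqref{eq near}. It also proves \eqref{eq far} when $|\Delta|\le K_1\br n$, for any fixed $K_1$.

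If $|\Delta|>K_1\br n$ and $K_1$ is large, we expand in powers of $1/\lambda=1/J_\Delta$. By the second estimate of Lemma \ref{lemma resolvent} and \eqref{eq sharp}, the brackets defining $\alpha_n$ and $\beta_n$ equal
\[
O\big(\br n^5|\Delta|^{-6}\big)\qquad\text{and}\qquad\frac3\lambda+\frac{h(h-2)}{\lambda^2}+O\big(\br n^4|\Delta|^{-6}\big),
\]
respectively. The explicit terms do not depend on $n$, so they cancel in $\beta_n-\beta_0$.
\end{proof}

Since $C=\sum\dot{\mathcal E}_n$ is symmetric, we may replace $\beta_n$ by $\beta_n-\beta_0$ in \eqref{eq free}.

\section{Sum rules and positivity}\label{sec rules}

\subsection{A Liouville theorem}
We first show that $C$ is the only symmetric function of moderate growth built from the free nodes. This agrees with the counting of contact interactions in \cite{HPPS,MP2}. As in \cite{CKMRV}, the point is that the functional equations confine the analytic continuations to a space of finite dimension.

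\begin{lemma}\label{lemma liouville}
Let $H=\sum_n(A_n\mathcal E_n+B_n\dot{\mathcal E}_n)$ be symmetric, with $|A_n|+|B_n|\lesssim\br n^3$. Then $H$ is a constant multiple of $C$.
\end{lemma}

\begin{proof}
\textit{Step 1: growth.} For $z\in\Omega$ with $|z|\ge2$, we have $1-|\rho|\gtrsim|z|^{-1/2}|\sin\arg z|$. Hence \eqref{eq upper} gives
\begin{equation}\label{eq regge}
|H(z)|\lesssim|z|^{-h}(1-|\rho|)^{-2h-1}\lesssim|z|^{1/2}|\sin\arg z|^{-2h-1}.
\end{equation}

\textit{Step 2: continuation.} Let $\iota X(z)=(1-z)^{-h}X(z/(z-1))$. On $\C\setminus\R$, define $\mathbf H=(H_1,H_2,H_3)$ by
\[
H_1=H,\qquad H_2=\iota H,\qquad H_3(z)=H_2(1-z)=z^{-h}H(1/z).
\]
The reflection $z\mapsto1-z$ fixes $H_1$ and exchanges $H_2$ and $H_3$. The involution $\iota$ exchanges $H_1$ and $H_2$, and multiplies $H_3$ by a constant in each half-plane.

Let $\ell$ be the logarithmic part of $H$, which is holomorphic on $\C\setminus[1,\infty)$. Since $\Pi H=H$, we have $H_2=H\mp i\pi\ell$ for $\pm\Im z>0$. So $\mathbf H$ continues analytically across $(0,1)$ from either side, and its boundary values there satisfy
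\[
H_1^-=H_1^+,\qquad H_2^-=2H_1^+-H_2^+,\qquad H_3^-=2H_1^+-H_3^+.
\]
The two symmetries carry $(0,1)$ to $(-\infty,0)$ and $(1,\infty)$. Therefore, on each of the three intervals, $\mathbf H^-$ is obtained from $\mathbf H^+$ by a constant invertible matrix that does not depend on $H$.

All this applies to $C$, and gives a vector $\mathbf C$. By Lemma \ref{lemma contact}, its components form a fundamental system for $Z$ in each half-plane. So there are unique holomorphic functions $b_0,b_1,b_2$ on $\C\setminus\R$ with
\[
\mathbf H=b_0\mathbf C+b_1\mathbf C'+b_2\mathbf C''.
\]
The four vectors have the same jump matrices, so the $b_j$ are holomorphic on $\C\setminus\{0,1\}$. By uniqueness, the operator $b_0+b_1\partial+b_2\partial^2$ commutes with the reflection and with $\iota$.

\textit{Step 3: the singular points.} Near $0$, a constant row operation replaces the second components of $\mathbf H$ and $\mathbf C$ by $\ell$ and $Y$. Up to powers of $|\log z|$ and $|\sin\arg z|^{-1}$, and for $j=0,1,2$, we have
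\begin{align*}
H&=O(1),&\ell&=O(1),&H_3&=O(|z|^{-h-1/2}),\\
C^{(j)}&=O(|z|^{-j}),&Y^{(j)}&=O(1),&C_3^{(j)}&=O(|z|^{1-h-j}).
\end{align*}
Here we used \eqref{eq regge} and the exponents of $Z$. The Wronskian has size $|z|^{-h-2}$. So Cramer's rule gives, up to the same factors,
\[
b_2=O(|z|^{1/2}),\qquad b_0,b_1=O(|z|^{-1/2}).
\]
The angular factor can be removed. Indeed, suppose that $b=\sum b^{[m]}z^m$ satisfies $|b(z)|\lesssim|z|^{-s}|\sin\arg z|^{-k}$, with $k$ a positive integer. Integrating $b(z)(1-r^2/z^2)^kz^{-m-1}$ over $|z|=r$ gives
\[
\sum_{j=0}^k\binom kj(-r^2)^jb^{[m+2j]}=O(r^{-s-m}).
\]
Letting $r\to0$ shows that $b^{[m]}=0$ for $m<-s$. It follows that the $b_j$ are holomorphic at $0$ and that $b_2(0)=0$. By reflection they are entire, and $b_2(1)=0$.

\textit{Step 4: conclusion.} Commutation with the two symmetries gives
\[
b_2(z)=b_2(1-z),\qquad b_2(z)=(z-1)^4\,b_2\big(z/(z-1)\big).
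\]
The second identity shows that $b_2=O(|z|^3)$ at infinity. The first then forces $b_2=cz(1-z)$, and the second gives $c=0$.

Now $H=b_0C+b_1C'$. Since $C'\sim Y(0)/z$ and $H=O(|\log z|)$ at $0$, we have $b_1(0)=0$, and by reflection $b_1(1)=0$. The identity $b_1(z)=-(z-1)^2b_1(z/(z-1))$ shows that $b_1=O(|z|)$, so $b_1=0$. Finally, $b_0(z)=b_0(z/(z-1))$ is bounded, hence constant.
\end{proof}

\subsection{The sum rules}

\begin{proposition}\label{prop rules}
Let $x$ be a positive measure on $[\Delta_*,\infty)$ satisfying \eqref{eq crossing x}. Then, for all $n\ge0$,
\[
\int\big(|\alpha_n|+|\beta_n-\beta_0|\big)\dd x\lesssim_x\br n^3,\qquad\int\alpha_n\dd x=x_n^0,\qquad\int(\beta_n-\beta_0)\dd x=0.
\]
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the left-hand side of \eqref{eq crossing x}. As $z^h\mathcal G(z)$ is increasing, $\mathcal G(z)=O(z^{-h})$ at $0$. By symmetry, $\mathcal G(z)=O((1-z)^{-h})$ at $1$. Choosing $1-\rho=1/(2T)$ in \eqref{eq lower}, we get
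\[
\int_{[T,2T]}M\dd x\lesssim_xT^{2h},\qquad\text{that is,}\qquad x([T,2T])\lesssim_xT^3.
\]
The first assertion follows from \eqref{eq far} by summing over dyadic $T$.

We may now integrate \eqref{eq free} and subtract \eqref{eq gfb}. This shows that the hypotheses of Lemma \ref{lemma liouville} hold with
\[
A_n=\int\alpha_n\dd x-x_n^0,\qquad B_n=\int(\beta_n-\beta_0)\dd x.
\]
By uniqueness of the expansion, $A_n=0$ and $B_n$ does not depend on $n$. Since $B_0=0$, the proof is complete.
\end{proof}

\subsection{Positivity of the first sum rule}

\begin{proposition}\label{prop positive}
For real $\Delta\ge\Delta_*$,
\[
\alpha_0(\Delta)\asymp\frac{S(\Delta)}{(\Delta-h)^2\Delta^3}.
\]
\end{proposition}

\begin{proof}
By continuity we may assume $\Delta\notin\{\delta_n\}$. As $z\to0$, we have
\[
V[R_\Delta]=\dot\tau_0(\Delta)\mathcal E_0+\tau_0(\Delta)\dot{\mathcal E}_0+o(1),\qquad V[1]=\dot{\mathcal E}_0+o(1).
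\]
Comparing both with \eqref{eq leading}, we find $\dot\tau_0(\Delta)=\operatorname{Cov}_\sigma(R_\Delta,\Theta)$. Thus
\[
\alpha_0(\Delta)=(2\Delta-1)S(\Delta)\,\Lambda[R_\Delta],\qquad\Lambda[R]:=(2h-1)R'(J_h)+2\operatorname{Cov}_\sigma\big(R(J_\delta),\Theta\big).
\]
Clearly $\Lambda[1]=0$. The integral defining $V[R]$ and formula \eqref{eq leading} also make sense for $R(J)=J$, where $V[R]=D_tC$. Hence $\dot\tau_0^\sharp=\operatorname{Cov}_\sigma(J_\delta,\Theta)$, and \eqref{eq sharp} says that $\Lambda[J]=0$.

We may therefore subtract from $R_\Delta$ its first-order Taylor polynomial at $J_h$. The remainder is
\[
\frac{(J-J_h)^2}{(J_\Delta-J_h)^2(J_\Delta-J)},
\]
and so
\[
\alpha_0(\Delta)=\frac{2(2\Delta-1)S(\Delta)}{(J_\Delta-J_h)^2}\operatorname{Cov}_\sigma(\varphi_\Delta,\Theta),\qquad\varphi_\Delta(\nu)=\frac{\big((h-\frac12)^2+\nu^2\big)^2}{(\Delta-\frac12)^2+\nu^2}.
\]
By \eqref{eq star}, $2(\Delta-\frac12)^2>(h-\frac12)^2$, so $\varphi_\Delta$ is strictly increasing in $\nu>0$. The same is true of $\Theta$, and Chebyshev's inequality shows that the covariance is positive. It is continuous in $\Delta$. After multiplication by $\Delta^2$, it tends to $\operatorname{Cov}_\sigma\big(((h-\frac12)^2+\nu^2)^2,\Theta\big)>0$ as $\Delta\to\infty$. Hence it is comparable to $\Delta^{-2}$, and the claim follows.
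\end{proof}

\section{Proofs of the main results}\label{sec main}

\subsection{Moving the nodes: the proof of Theorem \ref{thm exist}}
We look for the solution in the form
\[
x_m=x_m^0(1+\xi_m),\qquad\Delta_m=\delta_m+\gamma_m,\qquad\gamma_m=\zeta_m/x_m^0,
\]
with $(\xi,\zeta)$ in a small ball of the complex space $\ell^\infty\times\ell^\infty$. For a parameter $g\in\C$, consider the system
\begin{equation}\label{eq system}
\sum_mx_m\alpha_n(\Delta_m)=x_n^0,\qquad\sum_mx_m\beta_n(\Delta_m)=g\qquad(n\ge0).
\end{equation}
It can be rewritten as
\begin{align*}
\xi_n&=-\frac1{x_n^0}\sum_mx_m\big(\alpha_n(\Delta_m)-\mathbf 1_{n=m}\big),\\
\zeta_n&=g-\xi_n\zeta_n-\sum_mx_m\big(\beta_n(\Delta_m)-\gamma_m\mathbf 1_{n=m}\big).
\end{align*}
Since $x_m^0\asymp\br m^2$, we have
\[
\sum_m|x_m||\gamma_m|^2\lesssim\|\zeta\|_\infty^2\sum_m\br m^{-2}.
\]
By \eqref{eq near}, the system therefore has the form $(\xi,\zeta)=(0,g\mathbf 1)+\mathcal Q(\xi,\zeta)$, with $\|\mathcal Q(\xi,\zeta)\|\lesssim\|(\xi,\zeta)\|^2$. The map $\mathcal Q$ is bounded and has holomorphic coordinates, so it is holomorphic. The implicit function theorem gives a unique small solution, holomorphic in $g$ near $0$, with
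\[
\xi_n=O(g^2),\qquad\zeta_n=g+O(g^2)
\]
uniformly in $n$. By uniqueness, it is real for real $g$.

For real $g$, multiply \eqref{eq free} at $\Delta=\Delta_m$ by $x_m$ and sum over $m$. The double series converges absolutely by \eqref{eq near}. Using \eqref{eq system}, we obtain
\[
z^{-h}+\sum_mx_mE_{\Delta_m}\equiv z^{-h}+\sum_n\big(x_n^0\mathcal E_n+g\dot{\mathcal E}_n\big)=\mathcal G_0+gC\equiv0.
\]
This is \eqref{eq crossing x}, and $x_m>0$.

Finally, $t=\gamma_0=g/x_0^0+O(g^2)$ is a holomorphic coordinate near $g=0$. We put $a_n(t)=\widetilde M(\Delta_n)x_n$. The asymptotics in the theorem follow from $x_0^0/x_n^0=c_n$ and from the boundedness of $\widetilde M'/\widetilde M$ in fixed small discs about the $\delta_n$. \qed

\subsection{The interacting basis: the proof of Theorem \ref{thm basis}}
We pass from the free nodes to the new ones by inverting an operator close to the identity on a weighted sequence space. Ramos and Sousa \cite{RS} used this technique to move the nodes of Fourier interpolation formulae.

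Let $I$ consist of the pairs $(n,0)$ with $n\ge0$ and $(n,1)$ with $n\ge1$. For $i=(n,p)\in I$, write $\br i=\br n$, and set
\[
f_{(n,0)}=\alpha_n,\qquad f_{(n,1)}=\beta_n-\beta_0.
\]
By \eqref{eq far}, $\sum_i\br i^{-7}|f_i(\Delta)|\lesssim|\Delta|^{-5}$ on $\St$. Cauchy's estimates then give
\begin{equation}\label{eq weighted}
\sum_i\br i^{-7}|f_i^{(p)}(\Delta)|\lesssim\Delta^{-5}\qquad(\Delta\ge\Delta_*,\ 0\le p\le3).
\end{equation}
For $j=(m,p)\in I$, let $\mathrm{ev}_jf=f^{(p)}(\Delta_m(t))$, and consider the matrix $T_{ji}=\mathrm{ev}_jf_i$. We work in the Banach algebra of matrices with norm
\[
\|A\|=\sup_j\br j^7\sum_i|A_{ji}|\br i^{-7}.
\]
At $t=0$, the matrix $T$ is the identity by \eqref{eq near}. Since $|\Delta_m-\delta_m|\lesssim|t|\br m^{-2}$, estimate \eqref{eq weighted} gives
\[
\|T-\mathrm{Id}\|\lesssim\sup_m\ \br m^7\cdot|t|\br m^{-2}\cdot\br m^{-5}=|t|.
\]
So $T$ is invertible for small $t$, and $\|T^{-1}-\mathrm{Id}\|\lesssim|t|$. Define $\tilde f_k=\sum_i(T^{-1})_{ik}f_i$. These functions are holomorphic on $\St$ and real on the real axis, and they satisfy
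\begin{equation}\label{eq dual}
\mathrm{ev}_j\tilde f_k=\mathbf 1_{j=k},\qquad\sum_k\br k^{-7}|\tilde f_k(\Delta)-f_k(\Delta)|\lesssim|t|\,|\Delta|^{-5}.
\end{equation}

\smallskip
\noindent\textit{The expansion.} Fix $z\in(0,1)$, and let $\mathcal F(\Delta)=E_\Delta(z)-E_\Delta(1-z)$. Formula \eqref{eq free} says that $\mathcal F=\sum_i\mathcal F_if_i$, where $\mathcal F_{(n,p)}=\mathcal F^{(p)}(\delta_n)$ decays exponentially in $n$. Hence $\mathrm{ev}_k\mathcal F=\sum_iT_{ki}\mathcal F_i$. Applying $T^{-1}$, we get
\begin{equation}\label{eq new expansion}
\mathcal F(\Delta)=\sum_k\tilde f_k(\Delta)\,\mathrm{ev}_k\mathcal F.
\end{equation}
All the sums converge absolutely, by \eqref{eq weighted} and the bounds on $T$ and $T^{-1}$.

\smallskip
\noindent\textit{The sum rules.} Let $x$ be as in Proposition \ref{prop rules}. Since $\sum_i\br i^{-7}\br i^3<\infty$, we may integrate the series for $\tilde f_k$ term by term. So $\int\tilde f_k\dd x$ does not depend on $x$. Evaluating it on the solution of Theorem \ref{thm exist}, we find
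\begin{equation}\label{eq new rules}
\int\tilde f_{(n,0)}\dd x=x_n,\qquad\int\tilde f_{(n,1)}\dd x=0.
\end{equation}

\smallskip
\noindent\textit{Positivity.} Let $\omega=\tilde f_{(0,0)}$. By Proposition \ref{prop positive}, $\alpha_0''(\delta_m)\gtrsim m^{-5}$ for $m\ge1$. By \eqref{eq weighted} with $p=3$, there is $r\in(0,1/2)$ such that
\[
\alpha_0''(\Delta)\gtrsim\Delta^{-5}\quad\text{on the intervals }I_m=[\delta_m-r,\delta_m+r],\quad m\ge1.
\]
On the rest of $[\Delta_*,\infty)$, the same proposition gives $\alpha_0(\Delta)\gtrsim\Delta^{-5}$. By \eqref{eq dual} and Cauchy's estimates, $\omega-\alpha_0$ and its second derivative are $O(|t|\Delta^{-5})$. Thus, for small $t$, the function $\omega$ is positive outside the intervals $I_m$ and strictly convex on each of them. Since $\omega(\Delta_m)=\omega'(\Delta_m)=0$ and $\Delta_m\in I_m$, it is nonnegative, and its zeros are exactly the $\Delta_m$ with $m\ge1$.

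\smallskip
It remains to return to the standard normalization, in which $\mathcal F(\Delta)=\widetilde M(\Delta)F_\Delta(z)$. With $\tilde f_{(0,1)}=0$, put
\[
\alpha_n^t=\frac{\widetilde M(\Delta_n)\tilde f_{(n,0)}+\widetilde M'(\Delta_n)\tilde f_{(n,1)}}{\widetilde M},\qquad\beta_n^t=\frac{\widetilde M(\Delta_n)\tilde f_{(n,1)}}{\widetilde M}.
\]
Then (1), (2) and (3) follow from \eqref{eq dual}, \eqref{eq new expansion} and \eqref{eq new rules}, respectively. Property (4) is the positivity of $\omega$. \qed

\subsection{The sharp bound: the proof of Theorem \ref{thm bound}}
Let $a$ be admissible. By Theorem \ref{thm basis},
\[
a(\{\Delta_0\})\le\int\alpha_0^t\dd a=a_0(t).
\]
The solution $a^t$ is admissible and gives equality. Conversely, equality forces $a$ to be supported on $\{\Delta_n:n\ge0\}$, by property (4). Properties (1) and (3) then give $a(\{\Delta_n\})=\int\alpha_n^t\dd a=a_n(t)$ for every $n$, so $a=a^t$. \qed

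\section{Comments and remarks}\label{sec final}

\subsection{The first terms}
Since $\xi_0=O(g^2)$, the optimal bound begins with
\[
a_0(t)=2+2\,\frac{\widetilde M'(h)}{\widetilde M(h)}\,t+O(t^2).
\]
For $\Dp=1$ we have $M(\delta)=2\delta-1$ and $x_n^0=2J_{\delta_n}$. In that case
\[
a_0(t)=2-2t+O(t^2),\qquad\Delta_n(t)=2+2n+\frac{t\,(1+O(t))}{(n+1)(2n+1)}.
\]

\subsection{Continuation to the free fermion}
Our results are local in $t$, and we have not estimated the radius of convergence. The computations of \cite{PZ} indicate that the family continues until it reaches the generalized free fermion, which suggests the following.

\begin{conjecture}
The solutions $a^t$ extend real-analytically to $0\le t<1$, and each of them maximizes the coefficient at $2\Dp+t$ among solutions with spectrum in $[2\Dp+t,\infty)$. As $t\to1$, they converge to the generalized free fermion.
\end{conjecture}

The estimates of Section \ref{sec free} do not require $t$ to be small. What is missing is a reason for $T$ to stay invertible, and for $\omega$ to stay nonnegative, along the whole family.

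\subsection{Small external dimension}
The hypothesis $\Dp>1/2$ is used in two essential places. It gives $J_\Delta>0$ on the spectrum, which the maximum principle of Lemma \ref{lemma resolvent} needs. It also makes $1-h$ the smallest exponent of $Z$. When $\Delta<1$, the crossed-channel exchange of an operator of dimension $\Delta$ is expected to contribute anomalous dimensions of size $n^{-2\Delta}$, so the weights used here would have to change.

\begin{question}
Do Theorems \ref{thm bound} and \ref{thm basis} hold for $0<\Dp\le1/2$, with a suitable family $a^t$?
\end{question}

\end{document}
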